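\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\GT}{\mathrm{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Suc}{\mathsf{S}}
\newcommand{\Z}{\mathsf{0}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\om}{\omega}
\newcommand{\epsn}{\varepsilon_0}
\newcommand{\kl}[1]{[\![#1]\!]}
\newcommand{\bop}{\mathbin{\Box}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\rnum}{\rhd_{\mathrm{num}}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title{A Single-Valued Ordinal Assignment for G\"odel's T}
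\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard's ordinal assignment for the lambda formulation of G\"odel's T, and its extension by Wilken and Weiermann to arbitrary recursion arguments, are multivalued: the value given to a term depends on its reduction history. We remove this dependence. By recursion on terms we define a single-valued function into the natural numbers that decreases at every reduction step, and we retain the optimal bounds for T and its fragments. We then obtain an elementary recursive assignment of ordinals below $\epsn$ that decreases at every step, and no smaller ordinal suffices for this. For the simply typed lambda calculus, and for T with recursion restricted to numerals, such an assignment can be computed in polynomial time. This answers G\"odel's question about an easy ordinal assignment, if easy is taken to mean feasibly computable.
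\end{abstract}
\maketitle

\section*{Introduction}

A termination proof by ordinal assignment attaches an ordinal to every term and checks that it drops at every reduction step. For G\"odel's $\GT$ the classical construction is due to Howard \cite{H70}. It assigns vectors of ordinal terms, using an operator $\Box$ for application and an operator $\delta$ for abstraction. Howard's $\delta$ is not monotone. To admit the $\xi$-rule, that is, reduction under $\lambda$, he therefore lets the vector of $\lambda X.G$ depend on a reduction sequence leading to $G$. Weiermann \cite{W98} added a collapsing function, which yields natural numbers and handles arbitrary recursion arguments in the combinatory version of $\GT$. Wilken and Weiermann \cite{WW12} combined these methods for the $\lambda$-formulation. Their main theorem takes a step $A\rhd B$ and a derivation of an assignment to $A$, and produces a derivation of a smaller assignment to $B$. From it they deduce an optimal classification of derivation lengths. Their assignment depends on the history for Howard's reason and for a second one: their $\delta$ cannot abstract a variable from the argument of a recursor that has been prepared for unfolding.

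Whether an assignment can be both single-valued and easy has been asked even for the simply typed $\lambda$-calculus. This is Problem 26 of the TLCA list \cite{TLCA}, where it is attributed to G\"odel and called a koan because of the informal word ``easy''. See also L\'evy's Problem 19 in \cite{RTA}. Single-valuedness alone is no difficulty once termination is known, as one may take the height of the reduction tree. The measures of Gandy \cite{G80} and de Vrijer \cite{V87} are single-valued as well, and so are the recent ones of Barenbaum and Sottile \cite{BS23} and of Barenbaum, Ronchi Della Rocca and Sottile \cite{BRS25}. These, however, are computed by evaluating higher-type functionals or by carrying out reductions. We know of no earlier measure that decreases at every $\beta$-step and is computable in elementary time.

We prove the following.
\begin{enumerate}[(1)]
\item There is a single-valued assignment $I$ of natural numbers to the terms of $\GT$, defined by structural recursion using vectors of ordinal terms, such that $A\rhd B$ implies $I(A)>I(B)$. The rules are those of \cite{WW12}, without restriction (Theorem \ref{main} and Corollary \ref{maincor}).
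\item For the simply typed $\lambda$-calculus, and for $\GT$ with recursion on numerals only, there is a decreasing assignment of ordinals below $\epsn$ that is computable in polynomial time (Theorem \ref{poly}).
\item For the unrestricted calculus there is a decreasing assignment of ordinals below $\epsn$ that is elementary recursive. No smaller ordinal suffices (Theorem \ref{elem}).
\item The assignment in (1), with a variant for each fragment $\GT_N$, satisfies the optimal bounds of \cite{WW12} (Theorem \ref{bounds}).
\end{enumerate}

The main idea is a monotone replacement for $\delta$. We pass to a logarithmic scale, on which sums become maxima and application adds a power of $\om$. An abstraction then only has to record the largest exponent that the bound variable can affect at each level. The second source of history is removed by taking a supremum over all values of the bound variable.

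The vectors and the shape of $\Box$ come from \cite{H70}, and the use of a collapsed value as a recursion count comes from \cite{W98,WW12}. Summing over subterms is an instance of the multiset ordering \cite{DM79}, in the manner of Turing's measure as described in \cite{BS23}. Our normal forms for integers are a variant of the sandwiching normal forms of \cite{AFWW,FW21}. The last step towards (3) follows an idea of Arai \cite{A98}, who embeds provably well-founded elementary orderings into $\epsn$ by elementary maps.

\subsection*{Preliminary Remarks}
No knowledge of \cite{H70} or \cite{WW12} is assumed. Section \ref{calc} fixes the calculus and Section \ref{ord} develops the ordinal tools. Section \ref{assign} contains the assignment and the Main Theorem. Section \ref{compl} treats the complexity of the assignment and derivation lengths. Estimates of a more technical kind are proved in the appendix. For the simply typed $\lambda$-calculus one needs only Subsections \ref{ot}--\ref{delta}, the vector clauses of Definition \ref{def}, and Subsection \ref{polysec}; iterators and infinite joins can then be ignored.

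\section{The Calculus}\label{calc}

\subsection{Types, Terms, Reduction}
Types are built from $0$ by forming function types $\sigma\tau$. Their levels are $\lv(0)=0$ and $\lv(\sigma\tau)=\max\{\lv(\sigma)+1,\lv(\tau)\}$. The level of a term is that of its type. The set $\T$ of terms is generated by application and abstraction from typed variables $X,Y,\dots$ and the constants $\Z$, $\Suc$, $\D_\tau$, $\R_\tau$ of types $0$, $00$, $0\tau\tau\tau$, $0(0\tau\tau)\tau\tau$. We identify $\alpha$-equivalent terms and write $\underline m$ for the numeral $\Suc^m\Z$. The relation $\rhd$ is the closure under all contexts of
\begin{gather*}
(\lambda X.G)H\rhd G\{X:=H\},\qquad \D\Z FG\rhd F,\qquad \D(\Suc t)FG\rhd G,\\
\R\Z FG\rhd G,\qquad \R(\Suc t)FG\rhd Ft(\R tFG).
\end{gather*}
If the last rule is restricted to numerals $t$, we write $\rnum$. The length of $A$ is $\lh(A)$, and $L(A)$ is the largest level of a subterm of $A$. The set $\T_N$ of terms of the fragment $\GT_N$ consists of the terms in which $\R_\tau$ occurs only with $\lv(\tau)\le N$.

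\subsection{Saturated Recursors}
Let $\T'$ be defined like $\T$, with a ternary constructor $\rec(t,F,G)$ in place of the constants $\R$. Its rules are
\[\rec(\Z,F,G)\rhd G,\qquad \rec(\Suc t,F,G)\rhd Ft\,\rec(t,F,G).\]
Translate $\T$ into $\T'$ by $(\R tFG)^*=\rec(t^*,F^*,G^*)$ and $\R^*=\lambda XYZ.\rec(X,Y,Z)$, and homomorphically in all other cases.

\begin{lem}\label{sim}
If $A\rhd B$, then $A^*$ reduces to $B^*$ in one or more steps. The same holds for $\rnum$.
\end{lem}
\begin{proof}
The term $A^*B^*$ equals $(AB)^*$ or reduces to it by three $\beta$-steps. By induction on $G$, it follows that $G^*\{X:=H^*\}$ $\beta$-reduces to $(G\{X:=H\})^*$. These two facts give the claim when $A$ is the redex. The context cases follow from the first fact and the observation that any other step in $\R tFG$ takes place inside $t$, $F$ or $G$.
\end{proof}
It therefore suffices to construct decreasing assignments on $\T'$.

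\section{Ordinal Terms and Vectors}\label{ord}

We put $\om_0=1$ and $\om_{i+1}=\om^{\om_i}$. The symbol $+$ denotes ordinary ordinal addition. For $\alpha<\epsn$, let $\mc(\alpha)$ be the largest coefficient in the hereditary Cantor normal form of $\alpha$, with $\mc(0)=0$.

\subsection{Ordinal Terms}\label{ot}
Each variable $X$ of level $k$ is given ordinal variables $\vec x=(x_0,\dots,x_k)$.

\begin{defi}
The \emph{ordinal terms of sort $j$}, for $j\ge0$, are:
\begin{itemize}
\item the constant $0$ and the variables $x_j$;
\item the \emph{steps} $f*e$ and the \emph{iterators} $\langle f,k,e\rangle$, where $f$ has sort $j+1$, $e$ has sort $j$, and the \emph{count} $k$ is a natural number;
\item the \emph{joins} $\bigvee E$ of nonempty, possibly infinite, sets $E$ of terms of sort $j$.
\end{itemize}
Every term is required to have finite depth and finitely many variables. We write $s(e)$ for $0*e$, and $f*^me$ for the result of applying $f*{}$ to $e$ $m$ times. The \emph{exponent} of $f*e$ is $f$, and that of $\langle f,k,e\rangle$ is $s(f)$.
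\end{defi}

A term \emph{contains $X$} if some $x_i$ occurs in it, and is \emph{$X$-free} otherwise. A term of sort $j>\lv(X)$ is always $X$-free.

An \emph{entry} for a variable $X$ of level $k$ is a tuple $a=(a_\bullet;a_0,\dots,a_k)$, where $a_\bullet$ is a positive integer and the $a_j<\epsn$ satisfy $\mc(a_j)\le a_\bullet$. A \emph{valuation} $\rho$ chooses an entry for each $X$, and we write $\rho(X)=a_\bullet$ and $\rho(x_j)=a_j$. We denote by $\zero$ both the entry $(1;0,\dots,0)$ and the valuation that always chooses it. Terms are evaluated by $\rho(0)=0$, by taking suprema for joins, and by
\[\rho(f*e)=\rho(e)+\om^{\rho(f)},\qquad
\rho(\langle f,k,e\rangle)=\rho(e)+\om^{\rho(f)+1}+\om^{\rho(f)}\cdot k.\]
Thus $s$ is the successor. All values lie below $\epsn$, because depths are finite.

We do not compare terms by their values. We use a weaker, syntactic relation, which abstraction will preserve.

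\begin{defi}
Let $\preceq$ be the least preorder on the terms of each sort satisfying:
\begin{enumerate}[(O1)]
\item $0\preceq e$, and $\bigvee E$ is a least upper bound of $E$.
\item Steps and iterators are weakly monotone in each argument, and $e\preceq f*e$.
\item $f*^me\preceq s(f)*e$ for all $m$.
\item $s(f)*e\preceq\langle f,k,e\rangle\preceq s(f)*^2e$, and $f*\langle f,k,e\rangle\preceq\langle f,k+1,e\rangle$.
\end{enumerate}
We write $e\prec e'$ for $s(e)\preceq e'$.
\end{defi}

\begin{lem}\label{order}
Let $e\preceq e'$. Then $\rho(e)\le\rho(e')$ for all $\rho$, and every variable of $e$ occurs in $e'$. The relation persists when terms are substituted for variables of the same sort.
\end{lem}
\begin{proof}
Each of the three properties is preserved by each generating clause.
\end{proof}

\subsection{The Operator $\Box$}
A \emph{vector of level $l$} is a tuple $\vec h=(h_0,\dots,h_l)$ with $h_j$ of sort $j$. We put $h_j=0$ for $j>l$. Joins and $\preceq$ apply to vectors componentwise.

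\begin{defi}
Let $\vec b$ have level $k$ and let $\vec a$ have level $l>k$. Then $\vec c=\vec a\bop\vec b$ is the vector of level $l$ with
\[c_j=a_j\quad(k<j\le l),\qquad c_j=c_{j+1}*(a_j\vee b_j)\quad(j\le k).\]
\end{defi}
This operator is monotone and commutes with substitution.

\subsection{The Operators $\delta^X$}\label{delta}
Fix a variable $X$ of level $k$. Let $e^\circ$ be the result of replacing every $x_i$ in $e$ by $0$.

\begin{defi}
The term $\partial_je=\partial^X_je$ of sort $j$ is $0$ if $e$ is $X$-free, is a variable, or has sort at least $j$. Otherwise it is given by
\begin{align*}
\partial_j\textstyle\bigvee E&=\textstyle\bigvee\{\partial_je:e\in E\},\\
\partial_j(f*e)&=\begin{cases}f\vee\partial_je&\text{if $f$ has sort $j$,}\\
\partial_jf\vee\partial_je&\text{otherwise,}\end{cases}\\
\partial_j\langle f,m,e\rangle&=\partial_j(s(f)*e).
\end{align*}
For a vector $\vec h$ of level $l$ put
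\begin{equation}\label{q}
q_j=h_j\vee\bigvee_{i\le l}\partial_jh_i,\qquad
(\delta^X\vec h)_j=s(q_j^\circ)\qquad(j\le\max\{l,k+1\}).
\end{equation}
\end{defi}
So $\partial_je$ collects the exponents of sort $j$ of those subterms of $e$ that contain $X$. For example, let $X$ have level $0$ and let $h_0=y_1*(y_0\vee(y_1*(y_0\vee x_0)))$. Then $(\delta^X\vec h)_1$ is equivalent to $s(y_1)$. By (O3), one step with this exponent pays for both steps in $h_0$.

\begin{lem}\label{mono}
The operators $\partial_j$ and $\delta^X$ are monotone for $\preceq$. They commute with the substitution of $X$-free terms for variables other than the $x_i$.
\end{lem}
\begin{proof}
Such a substitution does not change which subterms contain $X$, and $\partial_j$ sends $X$-free terms to $0$. This gives the second claim.

We show $\partial_je\preceq\partial_je'$ by induction on the generation of $e\preceq e'$. We may assume that $e$ has sort below $j$ and contains $X$. Then $e'$ contains $X$ by Lemma \ref{order}. Transitivity, (O1) and (O2) now follow from the induction hypothesis and the defining clauses. In each inequality of (O3) and (O4), $\partial_j$ of the right side lies above both $s(f)$ and $\partial_je$ if $f$ has sort $j$, while $\partial_j$ of the left side lies below their join. If $f$ has smaller sort, the same holds with $\partial_js(f)$ in place of $s(f)$. Monotonicity of $\delta^X$ follows, since $e\mapsto e^\circ$ is a substitution.
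\end{proof}

\begin{lem}\label{inter}
With $q_j$ as in \eqref{q}, we have $q_j\prec(\delta^X\vec h\bop\vec x)_j$ for $j\le\max\{l,k+1\}$.
\end{lem}
\begin{proof}
We first show that a term $e$ of sort $j\le k$ and depth at most $d$ satisfies
\begin{equation}\label{grow}
e\preceq(\partial_{j+1}e)*^{2d}(e^\circ\vee x_j).
\end{equation}
This is clear if $e$ is $X$-free or is $x_j$. For joins it follows from the induction hypothesis by monotonicity. If $e=f*e_1$ contains $X$, then $f$ and $\partial_{j+1}e_1$ lie below $\partial_{j+1}e$, and $e_1^\circ\preceq e^\circ$. So one further step suffices. For an iterator two further steps suffice, by (O4).

An induction on $e$ gives $\partial_{j+1}\partial_je\preceq\partial_{j+1}e$. Hence $\partial_{j+1}q_j\preceq q_{j+1}$.

Now put $\vec c=\delta^X\vec h\bop\vec x$ and argue by downward induction on $j$. For $j>k$ the term $q_j$ is $X$-free, so $c_j=s(q_j)$. For $j\le k$ let $g=s(q_j^\circ)\vee x_j$. By \eqref{grow}, (O3) and the induction hypothesis, there is an $m$ with
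\[s(q_j)\preceq q_{j+1}*^mg\preceq s(q_{j+1})*g\preceq c_{j+1}*g=c_j.\qedhere\]
\end{proof}

\subsection{Collapsing Functions}\label{coll}
We use the fundamental sequences $(\gamma+\om^{\beta+1})[n]=\gamma+\om^\beta\cdot(n+1)$ and, for limits $\lambda$, $(\gamma+\om^\lambda)[n]=\gamma+\om^{\lambda[n]}$. The fast-growing hierarchy is
\[\Phi_0(n)=n+1,\qquad\Phi_{\alpha+1}(n)=\Phi_\alpha^{n+1}(n),\qquad\Phi_\lambda(n)=\Phi_{\lambda[n]}(n).\]
We need two standard facts; see \cite[Section 3]{S14} and \cite{SW12}.
\begin{enumerate}[(F1)]
\item Each $\Phi_\alpha$ is increasing. If $\alpha\le\beta$ and $\mc(\alpha)\le n$, then $\Phi_\alpha(n)\le\Phi_\beta(n)$.
\item If $\alpha>0$ and $\mc(\alpha)\le n$, then $\Phi_\alpha(n)=\Phi_\beta^{n+1}(n)$, where $\beta$ is the largest ordinal below $\alpha$ with $\mc(\beta)\le n$.
\end{enumerate}

\begin{defi}
Let $p_0\ge1$. A list $((\alpha_1,d_1),\dots,(\alpha_r,d_r))$ with exponents $\alpha_1>\dots>\alpha_r$ is \emph{admissible over $p_0$} if the numbers $p_i=\Phi_{\alpha_i}^{d_i}(p_{i-1})$ satisfy $\mc(\alpha_i)\le p_{i-1}$ and $1\le d_i\le p_{i-1}$ for all $i$. Its \emph{value} is $p_r$. Lists are ordered lexicographically, with proper initial segments being smaller.
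\end{defi}

\begin{lem}\label{nf}
Let $\mc(\alpha)\le p$. Taking values is an order isomorphism from the lists admissible over $p$ with exponents below $\alpha$ onto the interval $[p,\Phi_\alpha(p))$.
\end{lem}
\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ there is only the empty list. Otherwise take $\beta$ as in (F2). The lists in question fall into consecutive groups numbered $d=0,\dots,p$. Group $0$ consists of the lists with exponents below $\beta$, and group $d>0$ of those beginning with $(\beta,d)$. By the induction hypothesis, group $d$ enumerates $[\Phi_\beta^d(p),\Phi_\beta^{d+1}(p))$.
\end{proof}

Taking $p=1$ and $\alpha=\om_i$ for all $i$, we see that every positive integer is the value of exactly one list admissible over $1$. This list is its \emph{normal form}.

\begin{defi}
A number $p>1$ is \emph{$\alpha$-critical} if the last exponent of its normal form is at least $\alpha$. For $n\ge1$, let $\nu_\alpha(n)$ be the least $\alpha$-critical number above $n$.
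\end{defi}
Clearly $\nu_0(n)=n+1$, and $\nu_\alpha(n)$ is weakly monotone in both $\alpha$ and $n$. No condition on $\mc(\alpha)$ is needed for this.

\begin{prop}\label{nu}
Let $\alpha<\beta<\epsn$.
\begin{enumerate}[\em(1)]
\item Let $p$ be $\beta$-critical and $\mc(\alpha)\le p$. For $1\le k\le p$, the normal form of $\nu_\alpha^k(p)$ is that of $p$ followed by $(\alpha,k)$. Moreover $\nu_\alpha^{p+1}(p)\le\nu_\beta(p)$.
\item If $\mc(\alpha)\le2n+1$ and $m\le2n+1$, then $\nu_\alpha^m(n)\le\nu_\beta^3(n)$.
\item If $\mc(\beta)=1$, then $\nu_\alpha(n)\le\max\{\Phi_\alpha(n),\Phi_\beta(\mc(\alpha))\}$.
\end{enumerate}
\end{prop}
The proof is in Appendix \ref{appnu}.

\section{Assignment of Vectors and Numbers to Terms}\label{assign}

\subsection{The Assignment}
\begin{defi}\label{def}
For $A\in\T'$ and a valuation $\rho$ we define a vector $\kl A=\kl A^\rho$ of the same level as $A$, and a positive integer $v(A)=v_\rho(A)$.

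\emph{Variables and constants.} We put $\kl X=\vec x$ and $v(X)=\rho(X)$. A constant gets the zero vector and the number $1$.

\emph{Application.} Let $\vec c=\kl F\bop\kl G$ and $g=\max\{v(F),v(G)\}$. Then $\kl{FG}$ is $\vec c$ truncated to the level of $FG$, and $v(FG)=\nu^3_{\rho(c_1)}(g)$.

\emph{Abstraction.} Let $\vec h=\bigvee_a\kl G^{\rho[X:=a]}$, where $a$ ranges over all entries for $X$. Then
\[\kl{\lambda X.G}=\delta^X\vec h,\qquad v(\lambda X.G)=v_{\rho[X:=\zero]}(G)+3.\]

\emph{Recursion.} Let $A=\rec(t,F,G)$ have level $n$. Put
\begin{gather*}
f=s(\kl F_{n+1}),\qquad k=v(t),\qquad u_j=\kl t_j\vee\kl F_j\vee\kl G_j,\\
g=\max\{v(t),v(F),v(G)\}.
\end{gather*}
Then $\kl A=\vec r$, where $r_n=\langle f,k,u_n\rangle$ and $r_j=r_{j+1}*u_j$ for $j<n$. Finally,
\[v(A)=\nu^3_{\rho(r_1)}(g)\quad\text{if }n>0,\qquad
v(A)=\nu^k_{\rho(f)}\bigl(\nu^3_{\rho(s(f))}(g)\bigr)\quad\text{if }n=0.\]
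\end{defi}

The vector $\kl A^\rho$ depends on $\rho$ only through its counts. In particular, the join in the abstraction clause has finite depth. The following facts are immediate by induction.
\begin{itemize}
\item $\kl A^\rho$ and $v_\rho(A)$ depend only on the entries for $\FV(A)$, and they are invariant under renaming of bound variables.
\item If $X\notin\FV(A)$, then $\kl A$ is $X$-free. If $X\in\FV(A)$, then $\kl A_0$ contains $X$ and $v_\rho(A)\ge\rho(X)$.
\end{itemize}

The next lemma supplies the side conditions of Proposition \ref{nu}. It is proved in Appendix \ref{apptemp}.

\begin{lem}\label{norm}
We use the notation of Definition \ref{def}.
\begin{enumerate}[\em(1)]
\item $\mc(\rho(\kl A_j))\le v(A)$ for all $A$ and $j$.
\item In the recursion clause, $\mc(\rho(f))\le g+1$ and $\mc(\rho((\kl{Ft}\bop\vec r)_1))\le g+3$.
\item In the abstraction clause, let $q_1$ be as in \eqref{q}. For every entry $a$, the value of $q_1$ at $\rho[X:=a]$ has $\mc$ at most $v(\lambda X.G)+a_\bullet$.
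\end{enumerate}
\end{lem}

By part (1), if $H$ has the type of $X$, then $(v(H);\rho(\kl H_0),\rho(\kl H_1),\dots)$ is an entry for $X$. We call it the \emph{entry of $H$}.

\begin{lem}\label{subst}
Let $a$ be the entry of $H$ and $\rho'=\rho[X:=a]$. Then
\[\kl{G\{X:=H\}}^\rho=\kl G^{\rho'}\{\vec x:=\kl H^\rho\},\qquad v_\rho(G\{X:=H\})=v_{\rho'}(G).\]
\end{lem}
\begin{proof}
We use induction on $G$, for all $\rho$. For application and recursion, note that $\rho(e\{\vec x:=\kl H\})=\rho'(e)$, and that the counts agree by the induction hypothesis. For $G=\lambda Y.G_1$ we may assume $Y\notin\FV(H)\cup\{X\}$. Then $a$ and $\kl H$ do not depend on the entry for $Y$, and $\kl H$ is $Y$-free. So Lemma \ref{mono} applies.
\end{proof}

The following is the numerical counterpart of \eqref{grow}.

\begin{lem}\label{numgrow}
Let $\rho'=\rho[X:=a]$ and $m=v_{\rho[X:=\zero]}(G)$. Suppose that $z\ge\max\{m,a_\bullet\}$ and $\phi\ge\rho'(\partial^X_1\kl G^{\rho'}_0)$. Then $v_{\rho'}(G)\le\nu_\phi^m(z)$.
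\end{lem}
\begin{proof}
We use induction on $G$, for all $\rho$. If $G=X$ or $X\notin\FV(G)$, then $v_{\rho'}(G)\le z$. In the remaining cases $\kl G_0$ contains $X$.

Let $G$ be an application or a recursion of positive level. Then $\kl G_0$ is a step with exponent $c_1$ or $r_1$, so $\phi$ bounds the subscript used for $v_{\rho'}(G)$. The hypotheses pass to the direct subterms, for which the number corresponding to $m$ is at most $m-3$. Hence $v_{\rho'}(G)\le\nu_\phi^3(\nu_\phi^{m-3}(z))$.

Let $G$ be a recursion of level $0$. Then $\phi\ge\rho'(s(f))$. Proposition \ref{nu}(1) and Lemma \ref{norm}(2) give
\begin{equation}\label{four}
v_{\rho'}(G)\le\nu^4_{\rho'(s(f))}(g).
\end{equation}
Counts are positive, so the direct subterms now have numbers at most $m-4$. We conclude as before.

Let $G=\lambda Y.G_1$ and $\rho''=\rho'[Y:=\zero]$. The term $\kl{G_1}_0^{\rho''}$, with $\vec y$ replaced by zeros, lies below $\kl G_0^{\rho'}$. By Lemma \ref{mono} the hypotheses hold for $G_1$ at $\rho''$. Hence $v_{\rho'}(G)\le\nu_\phi^{m-3}(z)+3\le\nu_\phi^m(z)$.
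\end{proof}

\subsection{The Main Theorem}
For $A\in\T'$, let $\mathcal M(A)$ be the multiset of the numbers $v_\zero(P)$, where $P$ runs through all occurrences of subterms of $A$. Put
\[I(A)=\sum_{n\in\mathcal M(A)}3^{n^2}.\]
Thus $I(A)$ is $3^{v_\zero(A)^2}$ plus the values of $I$ at the direct subterms of $A$.

\begin{thm}\label{main}
Let $A,B\in\T'$ with $A\rhd B$, and let $\rho$ be a valuation.
\begin{enumerate}[\em(1)]
\item If $A$ itself is the contracted redex, then $\kl B_j\prec\kl A_j$ for all $j\le\lv(A)$, and $v(B)<v(A)$.
\item In every case $\kl B\preceq\kl A$ and $v(B)\le v(A)$.
\item $\mathcal M(B)$ is smaller than $\mathcal M(A)$ in the multiset ordering, and $I(B)<I(A)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For the two $\D$-rules and for $\rec(\Z,F,G)\rhd G$, the reduct is an argument of the redex. The claims follow from the definitions, using $s(e)\preceq f*e$ and (O4).

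\medskip
\emph{The step $(\lambda X.G)H\rhd G\{X:=H\}$.} Let $\vec h$ and $q_j$ belong to $\lambda X.G$. Let $\rho'$ be as in Lemma \ref{subst}, and put $\vec c=\delta^X\vec h\bop\kl H$. By Lemma \ref{inter},
\[\kl G^{\rho'}_j\preceq h_j\preceq q_j\prec(\delta^X\vec h\bop\vec x)_j.\]
We substitute $\kl H$ for $\vec x$. As $\delta^X\vec h$ is $X$-free, Lemma \ref{subst} gives $\kl B_j\prec c_j$.

Let $g=\max\{v(\lambda X.G),v(H)\}$ and $\phi=\rho'(q_1)$. Then $\phi<\rho(c_1)$ by Lemma \ref{inter}, and $\mc(\phi)\le2g$ by Lemma \ref{norm}(3). Also $\partial_1\kl G_0^{\rho'}\preceq q_1$. Lemma \ref{numgrow} and Proposition \ref{nu}(2) therefore yield
\[v(B)=v_{\rho'}(G)\le\nu_\phi^{g-3}(g)<\nu_\phi^g(g)\le\nu^3_{\rho(c_1)}(g)=v(A).\]

\medskip
\emph{The step $\rec(\Suc t,F,G)\rhd FtC$, where $C=\rec(t,F,G)$ has level $n$.} Let $f,k,u_j,g,\vec r$ belong to $C$, and let $k',u_j',g',\vec r'$ belong to $A$. Then $k'\ge k+1$, $u_j\preceq u_j'$ and $g'\ge\max\{g,4\}$.

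Put $\vec b=\kl F$ and $\vec y=\kl{Ft}\bop\vec r$, so that $\kl B$ is a truncation of $\vec y$. We have $\kl{Ft}_j=b_j$ for $j>0$, and $\kl{Ft}_0\preceq b_1*u_0$. Since $b_1\preceq y_1$, it follows that $\kl{Ft}_j\preceq y_{j+1}*u_j$ for all $j\le n$. As $y_{n+1}=b_{n+1}$ and $u_n\preceq r_n$, (O3) and (O4) give
\[s(y_n)\preceq b_{n+1}*^3r_n\preceq f*r_n\preceq\langle f,k+1,u_n\rangle\preceq r_n'.\]
For $j<n$ we have $r_{j+1}\preceq y_{j+1}$, hence $r_j\preceq y_{j+1}*u_j$. Downward induction now gives
\[s(y_j)\preceq y_{j+1}*^3u_j\preceq s(y_{j+1})*u_j\preceq r'_{j+1}*u_j'=r_j'.\]

Suppose $n>0$ and let $\phi=\rho(y_1)$. Then $\phi<\rho(r_1')$, and $\phi$ bounds $\rho(b_1)$ and $\rho(r_1)$. By Lemma \ref{norm}(2) we have $\mc(\phi)\le g+3\le2g'+1$. So Proposition \ref{nu}(2) gives
\[v(B)\le\nu_\phi^6(g)<\nu_\phi^7(g')\le\nu^3_{\rho(r_1')}(g')=v(A).\]
Suppose $n=0$. The number $p=v(C)$ is $\rho(f)$-critical and is at least $4$, $v(Ft)$ and $\mc(\rho(b_1))$. By Proposition \ref{nu}(1),
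\[v(B)=\nu^3_{\rho(b_1)}(p)<\nu^{p+1}_{\rho(b_1)}(p)\le\nu_{\rho(f)}(p)\le v(A).\]

\medskip
(2) We use induction on the context of the redex, for all $\rho$ simultaneously. Every operation in Definition \ref{def} is weakly monotone in the vectors and numbers of the direct subterms. For $\delta^X$, and thus for the $\xi$-rule, this is Lemma \ref{mono}.

\medskip
(3) Let $P$ be the redex, $P'$ its reduct, and $n=v_\zero(P')$. The occurrences disjoint from $P$ keep their numbers. By (2), the numbers of the occurrences properly containing $P$ do not increase. The occurrences within $P$, one of which has a number greater than $n$, are replaced by those within $P'$, whose numbers are at most $n$. This proves the claim about $\mathcal M$.

A term has at most three direct subterms, and each has a number smaller by at least $3$. So every term $Q$ has at most $3^{v_\zero(Q)}$ subterm occurrences. Hence $I(P')\le3^{n+n^2}<3^{(n+1)^2}\le I(P)$, and $I(B)<I(A)$ follows.
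\end{proof}

With Lemma \ref{sim} we obtain the single-valued form of the main theorem of \cite{WW12}.

\begin{cor}\label{maincor}
For $A,B\in\T$, if $A\rhd B$ then $I(A^*)>I(B^*)$.
\end{cor}

\section{Complexity of the Assignment and Derivation Lengths}\label{compl}

Running times are measured in the size of the input term, including its types.

\subsection{Ordinals in Polynomial Time}\label{polysec}
If recursion is restricted to numerals, the numbers $v$ are not needed. Define $\kl A^\#$ by the vector clauses of Definition \ref{def}, with two changes. For an abstraction take $\vec h=\kl G^\#$. For a recursion take
\[r_n=\langle f,m,u_n\rangle\quad\text{if }t=\underline m,\qquad r_n=s(f)*^2u_n\quad\text{if $t$ is not a numeral.}\]
These are finite ordinal terms. Let $|A|$ be the value of $\kl A^\#_0$ when all variables are $0$. Let $\#A$ be the natural sum of the ordinals $\om^{|P|}$ over all occurrences $P$ of subterms of $A$.

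\begin{thm}\label{poly}
If $A\rnum B$ in $\T$, then $\epsn>\#A^*>\#B^*$. In particular, $\#$ decreases at every $\beta$-step of the simply typed $\lambda$-calculus. The Cantor normal form of $\#A^*$, with repeated exponents shared, is computable in polynomial time.
\end{thm}
\begin{proof}
We work in $\T'$. A substitution may turn a recursion argument into a numeral, and by (O4) this can only lower $r_n$. So Lemma \ref{mono} gives, by induction on $G$,
\[\kl{G\{X:=H\}}^\#\preceq\kl G^\#\{\vec x:=\kl H^\#\}.\]
With Lemma \ref{inter} this proves $\kl B^\#_j\prec\kl A^\#_j$ when $A$ is a $\beta$-redex with reduct $B$. For the other redexes, the vector inequalities in the proof of Theorem \ref{main}(1) apply unchanged. All contexts preserve $\preceq$. For a step inside a recursion argument this follows from (O4), since a numeral is irreducible.

Moreover $|P'|\le|P|$ whenever $P'$ is a subterm of $P$. As in Theorem \ref{main}(3), the multiset of the ordinals $|P|$ therefore decreases, and so does $\#$.

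For the computation, give the binders distinct variables and build all vectors in one directed acyclic graph. An application or recursion adds $O(L+1)$ nodes, where $L=L(A)$. For $\lambda X.G$, mark the nodes below $\kl G^\#$ that contain $X$. For each sort add a join of $h_j$ and the exponents of that sort at marked nodes, and add its successor. Then relabel the leaves $x_j$ by $0$. The result is equivalent to $\delta^X\kl G^\#$ under $\preceq$, and such replacements are harmless by monotonicity. The graph has polynomial size.

Now evaluate the sorts from the highest down to $0$. The value of a node is a list of pairs, each consisting of a pointer to a value of the next sort and a coefficient. The lengths and the coefficients are polynomially bounded. Once the values of the next sort have been ranked, maxima and sums $\gamma+\om^\alpha$ are simple list operations.
\end{proof}

\subsection{Ordinals for the Unrestricted Calculus}
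The numbers $v_\zero(A)$ are far too large to write down in binary, but their normal forms are short. We regard an ordinal as the list of the pairs (exponent, coefficient) of its Cantor normal form, and a positive integer as its normal form. Both kinds of list are coded, hereditarily, by the binary words
\[\code{((\alpha_1,d_1),\dots,(\alpha_r,d_r))}=1\code{\alpha_1}\code{d_1}\cdots1\code{\alpha_r}\code{d_r}\,0.\]
This recursion is well-founded, since all integers occurring in the normal form of $n$ are smaller than $n$. Among codes of one kind none is a proper prefix of another, and by Lemma \ref{nf} their lexicographic order is the order of the objects coded.

\begin{lem}\label{codes}
The word $\code n$ has length at most $3n$. The function $A\mapsto\code{v_\zero(A)}$ is elementary recursive.
\end{lem}
The proof is in Appendix \ref{appcodes}.

\begin{thm}\label{elem}
There is an elementary recursive function $o\colon\T\to\epsn$, with values in ordinary Cantor normal form, such that $A\rhd B$ implies $o(A)>o(B)$. No such function has its values bounded below $\epsn$.
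\end{thm}
\begin{proof}
By Lemma \ref{sim} we may construct $o$ on $\T'$. List $\mathcal M(A)$ as $n_1\ge\dots\ge n_r$, and form the binary word
\[w(A)=1\code{n_1}\cdots1\code{n_r}\,0.\]
If $A\rhd B$, then by Theorem \ref{main}(3) the words $w(A)$ and $w(B)$ differ at some position, and at the first such position $w(A)$ has a $1$.

Let $V_p=\Phi_{\om_p}(1)$, whose normal form is $((\om_p,1))$. Let $p(A)$ be the least $p\ge1$ with $v_\zero(A)<V_p$. It can be read off from $\code{v_\zero(A)}$, and it does not increase under reduction. With $V=V_{p(A)}\ge7$, the length of $w(A)$ is at most $3^V(3V+1)+1\le2^{2^V}$.

Starting from the pair $(\om^{\om_p}\cdot3,1)$, iterate the rules
\[(\gamma+1,n)\mapsto(\gamma,n+1),\qquad(\lambda,n)\mapsto(\lambda[n],n).\]
Let $\gamma_{p,0}>\gamma_{p,1}>\cdots$ be the first components. This is the usual Hardy computation, and it ends with $(0,\Phi^3_{\om_p}(1))$. It thus takes at least $\Phi_2^2(V_p)-1\ge2^{2^{V_p}}$ steps. Each $\gamma_{p,i}$ is elementary in $p$ and $i$. For $p=p(A)$ and $w(A)=w_1\cdots w_\ell$ we can therefore define
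\[o(A)=\om^{\gamma_{p,0}}+\om^{\gamma_{p,1}}\cdot w_1+\dots+\om^{\gamma_{p,\ell}}\cdot w_\ell.\]
This function is elementary by Lemma \ref{codes}. Let $A\rhd B$. If $p(B)<p(A)$, then $o(B)$ has the smaller leading exponent. Otherwise the first difference between the words gives $o(B)<o(A)$.

For the last claim, suppose that an elementary decreasing assignment has its values below $\alpha<\epsn$. Let $F$ be closed of type $00$. A step at most squares the length of a term. So along a reduction of $F\underline m$, the $i$-th term has length at most $\Phi_3^{i+1}(m+c)$, and the same bound holds for $\mc$ of its ordinal. Here $c$ depends only on $F$ and the assignment. By the length function theorem \cite[Section 3.3]{S14}, the number of steps is at most the value at $\Phi_3(m+c)$ of the Cicho\'n function with index $\alpha$ and base $\Phi_3$. The value of $F\underline m$ is at most the length of its normal form. Hence a single $\Phi_\beta$ with $\beta<\epsn$ eventually dominates every function definable in $\GT$. This is impossible, since $\Phi_{\beta+1}$ is definable in $\GT$ \cite{SW12}.
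\end{proof}

We do not know whether polynomial time is possible in Theorem \ref{elem}.

\subsection{Derivation Lengths Classification}
In $\GT_N$ the levels of the recursors are bounded, but those of the abstractions are not. To obtain sharp bounds we interpret the sorts above $N$ by integers. Appendix \ref{appfrag} describes this variant of Definition \ref{def} and proves that Theorem \ref{main} holds for it. Let $I_N$ be the resulting single-valued assignment.

\begin{thm}\label{bounds}
There is a primitive recursive function $\pi$ such that the following hold whenever $\lh(A),L(A)\le m$.
\begin{enumerate}[\em(1)]
\item For $A\in\T$ we have $I(A^*)\le\Phi_{\om_m}(\pi(m))$.
\item For $A\in\T_N$ we have $I_N(A^*)\le\Phi_{\om_{N+1}}(\pi(m))$.
\end{enumerate}
Moreover, for closed $F\in\T_N$ of type $00$, the function $n\mapsto I_N((F\underline n)^*)$ is eventually dominated by some $\Phi_\beta$ with $\beta<\om_{N+1}$.
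\end{thm}
\begin{proof}
Let $\Lambda$ be $\om_m$ in (1) and $\om_{N+1}$ in (2). Replace every iterator $\langle f,k,e\rangle$ by the larger term $s(f)*^2e$. All joins then become finite, and the terms have size primitive recursive in $m$. At $\zero$ their values are finite at sort $m$ in (1), and at the sorts above $N$ in (2). So the values at sort $1$ lie below $\Lambda$.

Hence there are an ordinal $\phi$ with $2\le\phi<\Lambda$ and a number $K\ge4\,\lh(A^*)$, primitive recursive in $m$, with the following properties. We have $\mc(\phi)\le K$. All subscripts of $\nu$ used for $v_\zero(A^*)$ are at most $\phi$. In (2), the additional arguments introduced in Appendix \ref{appfrag} are at most $K$.

By \eqref{four} and Proposition \ref{nu}(3),
\[v_\zero(A^*)\le\nu_\phi^K(K)\le\Phi_\phi^K(\Phi_\Lambda(K)).\]
Since $3^{v+v^2}\le\Phi_2^2(v)$, the number assigned to $A^*$ is at most $\Phi_\phi^{K+2}(\Phi_\Lambda(K))$. Let $\beta$ be the largest ordinal below $\Lambda$ with $\mc(\beta)\le K+2$. It lies above $\phi$ and $\Lambda[K]$. By (F1) and (F2) our bound is thus at most $\Phi_\beta^{K+3}(K+2)=\Phi_\Lambda(K+2)$.

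For $F\underline n$, both $\phi$ and the additional arguments are independent of $n$. The same estimate gives the bound $\Phi_\phi^{cn+c}(c)$ for a constant $c$, and this is eventually dominated by $\Phi_{\phi+2}$.
\end{proof}

The function $\Phi_{\om_{N+1}}$ is the Hardy function of index $\om_{N+2}$. So we recover the classification shown to be optimal in \cite{WW12}: the derivation lengths function of $\GT$ is $\epsn$-recursive, that of $\GT_N$ is $\om_{N+2}$-recursive, and the functions definable in $\GT_N$ are ${<}\,\om_{N+2}$-recursive.

\appendix
\section{Deferred Proofs}

\subsection{Proof of Proposition \ref{nu}}\label{appnu}
(1) The numbers immediately following $p$ are those whose normal forms extend that of $p$. The extensions by $(\alpha,1),\dots,(\alpha,p)$ are admissible. Every other extension below the last of these ends in an exponent smaller than $\alpha$. This proves the first claim. None of the numbers in $(p,\nu_\alpha^p(p)]$ is $\beta$-critical. So $\nu_\beta(p)$ is an $\alpha$-critical number above $\nu_\alpha^p(p)$, which proves the second claim.

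(2) Apply (1) to the exponent $0$ and the $\beta$-critical number $\nu_\beta(n)$. This shows that $p=\nu_\beta^2(n)\ge2n+1$. Applying (1) again, we get $\nu_\alpha^m(n)\le\nu_\alpha^{p+1}(p)\le\nu_\beta(p)$.

(3) Take the longest initial segment of the normal form of $n$ whose exponents are at least $\alpha$, and let $p$ be its value. Let $\alpha'$ be the least ordinal $\ge\alpha$ with $\mc(\alpha')\le p$. Then $\alpha'$ is at most $\beta$ and at most every exponent of the segment. By Lemma \ref{nf}, the extensions of the segment by exponents below $\alpha'$ fill the interval $[p,\Phi_{\alpha'}(p))$, which contains $n$. The next normal form ends at the first place where it departs from these lists, and its exponent there is at least $\alpha'$. Hence $\nu_\alpha(n)\le\Phi_{\alpha'}(p)$. If $\mc(\alpha)\le p$, this is at most $\Phi_\alpha(n)$. Otherwise it is at most $\Phi_\beta(p)\le\Phi_\beta(\mc(\alpha))$ by (F1).\qed

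\subsection{Evaluation of the Joins and Proof of Lemma \ref{norm}}\label{apptemp}
Let the binders of $A$ use distinct variables that are not free in $A$. The operators $\partial_j$ ignore counts and commute with joins. Hence $\kl A^\rho$ is the instance at $\rho$ of a finite \emph{template} that depends only on $A$. A template is built like an ordinal term with finite joins, but it has symbols $[t]$ as counts and it may contain binders $\bigvee_Xe$. At $\rho$, the symbol $[t]$ stands for $v_\rho(t)$, and $\bigvee_Xe$ stands for the join of the instances of $e$ at all $\rho[X:=a]$. Call $[t]$ \emph{bound} if it lies under some $\bigvee_X$ with $X\in\FV(t)$, and \emph{free} otherwise.

Values are weakly increasing in the counts. The number $v_{\rho[X:=a]}(t)$ is at least $a_\bullet$ if $X\in\FV(t)$, and is independent of $a$ otherwise. Treating inner binders first, we may therefore evaluate a template as follows. Give each binder an integer parameter. Replace each bound count by the parameter of the innermost binder that binds it. Read each binder as the supremum over its parameter.

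Consider a subtemplate lying under binders with parameters $k_1,\dots,k_r$, listed from the outside. A \emph{scheme} is a hereditary Cantor normal form whose coefficients are positive integers or expressions $k_i+c$. We claim that one scheme gives the value of the subtemplate whenever each $k_i$ is sufficiently large in terms of the earlier parameters. For such parameters, schemes compare lexicographically, with the $k_i+c$ ordered by $(i,c)$ and placed above the integers. The claim follows by induction on the subtemplate:
\begin{itemize}
\item A finite join selects one of the given schemes.
\item To form $\gamma+\om^\alpha$, delete the summands of $\gamma$ with exponent below $\alpha$. Then append $\om^\alpha$ or raise the last coefficient by $1$.
\item For an iterator, form $\gamma+\om^{\alpha+1}$ and append $\om^\alpha\cdot k$.
\item For a binder with parameter $k$, keep the scheme of the body if $k$ does not occur in it. Otherwise write it as $\gamma+\om^\alpha\cdot c+\cdots$, where the displayed summand is the first to contain $k$. The supremum is $\gamma+\om^{\alpha'}$. Here $\alpha'$ is the supremum of $\alpha$ over $k$, computed recursively, if $k$ occurs in $\alpha$, and $\alpha'=\alpha+1$ if it does not.
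\end{itemize}
These operations use only comparison and successor on coefficients. The last one raises the largest integer coefficient by at most $1$. It follows that $\mc(\rho(e))\le\|e\|_\rho$, where
\begin{gather*}
\|0\|=0,\qquad\|x_j\|=\rho(X),\qquad\|e\vee e'\|=\max\{\|e\|,\|e'\|\},\\
\|f*e\|=\max\{\|f\|,\|e\|+1\},\qquad\|\textstyle\bigvee_Xe\|=\|e\|+1,\\
\|\langle f,[t],e\rangle\|=\max\{\|f\|+1,\|e\|+1,v_\rho(t)\},
\end{gather*}
and $v_\rho(t)$ is omitted if $[t]$ is bound. Neither $\partial_j$ nor $e\mapsto e^\circ$ increases this norm.

We show $\|\kl A_j\|_\rho\le v_\rho(A)$ by induction on $A$. For an application, all $\|c_j\|$ are at most $g+1$. For a recursion, $\|f\|\le g+1$ and $\|r_j\|\le g+2$. For an abstraction, the norms are at most $v_{\rho[X:=\zero]}(G)+2$. This proves (1). It also proves (2), since the operator $\Box$ adds at most $1$ to the largest norm.

For (3), note that no free count of $\vec h$ involves $X$. Changing the entry for $X$ from $\zero$ to $a$ thus raises the norms by at most $a_\bullet$. Therefore $\|q_1\|_{\rho[X:=a]}\le v_{\rho[X:=\zero]}(G)+1+a_\bullet$.\qed

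\subsection{Proof of Lemma \ref{codes}}\label{appcodes}
Write $\ell(\cdot)$ for the length of a code. For $p\ge1$, let $\alpha^{+p}$ be the least ordinal above $\alpha$ with $\mc$ at most $p$. We claim that
\[\ell(n+1)\le\ell(n)+3,\qquad\ell(\alpha^{+p})\le\ell(\alpha)+3.\]
In both cases, by minimality, the new list ends at the first place where it differs from the old one. If the old list has no pair there, the new pair is $(0,1)$, which takes three bits. If the old pair is $(\beta,d)$, the new one is $(\beta,d+1)$ or $(\beta^{+p'},1)$ for some $p'$. The claim follows by simultaneous induction on the length of codes. In particular $\ell(n)\le3n$.

The same argument applies to $\nu_\alpha(n)$, where the new pair may also be $(\alpha,1)$ or $(\alpha^{+p'},1)$. Hence $\ell(\nu_\alpha(n))\le\ell(n)+\ell(\alpha)+5$.

Whether a word is a code is decidable in elementary time, because each admissibility condition compares a number with the value of an initial segment, and this is a comparison of shorter codes. So $\nu_\alpha(n)$, and in particular $n+1$, can be computed on codes by bounded search. The $k$-fold iteration in a recursion of level $0$ amounts to appending one pair, by Proposition \ref{nu}(1) and Lemma \ref{norm}(2).

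We now compute $\code{v_\zero(P)}$ for the subterms $P$ of $A$, from the inside out. The subscripts are evaluated by the schemes of Appendix \ref{apptemp}. The free counts needed there are numbers $v_\zero(t)$ that are already known. Each clause of Definition \ref{def} increases the size of templates at most polynomially, so the total number of operations is elementary in $A$. Each operation multiplies the largest length obtained so far by at most a constant. The whole computation is therefore elementary.\qed

\subsection{The Assignment for $\GT_N$}\label{appfrag}
Call the sorts above $N$ \emph{high} and the others \emph{low}. We make four changes.

\begin{enumerate}[(M1)]
\item At high sorts there are no iterators, and there is a new binary operation $+$. Joins of high sort are then finite. The values at high sorts are integers $\ge3$, with $\rho(0)=3$, $\rho(f*e)=\rho(e)^{2^{\rho(f)}}$, and $+$ read as addition. At sort $N$ we put $\rho(f*e)=\rho(e)+\om^{\rho(f)-3}$, so that $s$ remains the successor at low sorts. An iterator has the value of $f*^k(s(f)*e)$. The high components of an entry are arbitrary integers $\ge3$, and those of $\zero$ are $3$.

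\item At high sorts (O3) is replaced by the following clauses. The operation $+$ is monotone and associative, and $e,e'\preceq e+e'$. Writing $m\cdot e$ for an $m$-fold sum,
\begin{gather*}
f*(f'*e)\preceq(f+f')*e,\qquad (f*e)+(f*e')\preceq f*(e+e'),\\
m\cdot e\preceq s(e)\quad\text{provided that $\rho(e)\ge m$ for all $\rho$.}
\end{gather*}

\item In the nontrivial case of the definition of $\partial_j$ we put $\partial_j(e+e')=\partial_je\vee\partial_je'$. If $f$ has sort $j\ge N+2$, we put $\partial_j(f*e)=f+\partial_je$.

\item In Definition \ref{def}, the maximum $g$ gets an \emph{additional argument} in two cases. For an application with $\lv(G)\ge N$ it is $\rho(c_{N+1})$. For a recursion with $n=N$ it is $\rho(s(f))$. In both cases it is the value of the exponent of the component of sort $N$.
\end{enumerate}
We check the affected proofs in order.

\emph{Lemmas \ref{order} and \ref{mono}.} The new clauses hold numerically, preserve occurrences of variables, and are stable under substitution. Suppose $f$ has sort $j$. Then $\partial_j$ turns the first displayed clause into a consequence of $f+(f'+\partial_je)\preceq(f+f')+\partial_je$. It turns the second into a consequence of
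\[(f+\partial_je)\vee(f+\partial_je')\preceq f+(\partial_je\vee\partial_je').\]
In all other new cases the required inequality is immediate, since $\partial_j$ treats sums as joins. The clauses (O3) and (O4) occur only at low sorts, whose exponents are still collected by joins.

\emph{Lemma \ref{inter}.} Only the induction step for a high sort $j\le k$ changes. Define $w(e)=1$ if $e$ is $X$-free or a variable. Otherwise put $w(f*e)=w(e)$, and let $w$ be additive on sums and take the maximum on joins. Every value of $e^\circ$ is at least $w(e)$. In place of \eqref{grow} we have
\[e\preceq(\partial_{j+1}e)*\bigl(w(e)\cdot(e^\circ\vee x_j)\bigr).\]
This follows by induction, using the first displayed clause of (M2) for steps and the second for sums. We still have $\partial_{j+1}q_j\preceq q_{j+1}$. With $g=s(q_j^\circ)\vee x_j$, the third clause gives $w(q_j)\cdot g\preceq s(g)$ and $3\cdot q_{j+1}\preceq s(q_{j+1})$. Hence
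\[s(q_j)\preceq0*(q_{j+1}*(0*g))\preceq(3\cdot q_{j+1})*g\preceq s(q_{j+1})*g\preceq c_j.\]

\emph{Lemma \ref{norm}.} Part (1) is now asserted for low sorts only. High terms have no counts. In the definition of the norm, an exponent of sort $N+1$ contributes its value minus $3$. By (M4) these contributions are at most $g$, so the proofs of (1) and (2) go through.

Part (3) is used only in the $\beta$-case of Theorem \ref{main}, in the form $\mc(\rho'(q_1))\le2g$. In that situation:
\begin{quote}
$(\dagger)$ Every exponent of sort $N+1$ in $\vec h$ is $X$-free or has $\rho'$-value at most $g$.
\end{quote}
Indeed, if such an exponent contains $X$, then it lies below $q_{N+1}$, and $\lv(X)>N$. Lemma \ref{inter} and (M4) then give $\rho'(q_{N+1})\le\rho(c_{N+1})\le g$. So, for $N>0$, passing from the entry $\zero$ to the entry of $H$ raises the norms by at most $g$, and the bound $2g$ follows. For $N=0$ we have $\rho'(q_1)<\rho(c_1)\le g$ directly.

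\emph{Lemmas \ref{subst} and \ref{numgrow}.} The first is unchanged. To the second we add the hypothesis that $z$ bounds the $\rho'$-values of those exponents of sort $N+1$ in $\kl G_0$ that contain $X$. This hypothesis passes to subterms, and $(\dagger)$ supplies it where the lemma is applied. An additional argument is the value of an exponent of sort $N+1$ in $\kl G_0$. If that exponent contains $X$, its value is at most $z$ by hypothesis. If not, its value is the same as at $\rho[X:=\zero]$, and so is at most $m\le z$. The induction is therefore unaffected.

\emph{Theorem \ref{main}.} The $\beta$-case has just been dealt with. The recursion case uses (O3) and (O4) only at sorts $j\le n\le N$. The only additional argument that can arise in the two applications forming $FtC$ is $\rho(b_{N+1})$. It arises only when $n=N$, and then it is at most the number $g$ belonging to $C$. So the estimates for $v(B)$ stand. Finally, the additional arguments are monotone in the vectors, so parts (2) and (3) follow as before.\qed

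\end{document}
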